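\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{assu}{Assumption}[section]

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}
\title[Last iterate of shuffled extragradient]{Last iterate convergence of the shuffled extragradient method for monotone equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic extragradient method for finding a zero of the mean of $n$ monotone Lipschitz operators. It has been an open problem whether the method converges under random reshuffling, and at what rate. We show that after $K$ passes over the operators, the mean square residual of the last iterate is of order $n^{-1/6}K^{-1/2}$ up to a logarithmic factor. No strong monotonicity, bounded domain, uniform variance bound, or anchoring is needed. The corresponding rates are $K^{-1/2}$ for a fixed cyclic order and $(nK)^{-1/3}$ for sampling with replacement. If the Jacobians are Lipschitz, running through the operators back and forth gives $(nK)^{-1/2}$ for large $K$. Affine examples show that all these exponents are optimal for constant step sizes in the usual range.

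\medskip
\noindent
{\it Keywords: Monotone operators, extragradient method, random reshuffling, last iterate convergence}

\smallskip
\noindent
{\it 2020 AMS subject classification: 47H05, 65K15, 90C15}
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the stochastic extragradient method solves the equation
\begin{equation} \label{eq:problem}
F(z):=\frac1n\sum_{i=1}^n F_i(z)=0
\end{equation}
in a real Hilbert space $\Hs$, when the $n \ge 2$ operators $F_i$ are monotone and are used one at a time. The main example is a convex--concave saddle point problem with a finite sum objective. Our standing assumption is the following.

\begin{assu} \label{assu:main}
Each $F_i:\Hs \to \Hs$ is $L$-Lipschitz and monotone, that is, $\ip{F_i(x)-F_i(y),x-y} \ge 0$ for all $x,y$. Equation \eqref{eq:problem} has a solution $z^*$. The numbers $R$ and $\sigma$ satisfy $\norm{z_0-z^*} \le R$, where $z_0$ is the starting point, and $\frac1n\sum_i \norm{F_i(z^*)}^2 \le \sigma^2$.
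\end{assu}

Fix step sizes $0<\beta \le \alpha$. A \emph{sweep} along a list of indices $\omega=(i_0,\dots,i_{m-1})$ maps $z$ to $S_\omega z:=x_m$, where
\begin{equation} \label{eq:seg}
x_0=z, \qquad x_{t+1}=x_t-\beta F_{i_t}\big(x_t-\alpha F_{i_t}(x_t)\big).
\end{equation}
The method is $z_{k+1}=S_{\omega_k}z_k$, where the lists $\omega_k$ are independent copies of one of the following:
\begin{itemize}
\item[(WR)] \emph{with replacement:} $m=1$ and $i_0$ is uniformly distributed;
\item[(IG)] \emph{incremental:} $m=n$ and $\omega$ is a fixed permutation;
\item[(RR)] \emph{random reshuffling:} $m=n$ and $\omega$ is a uniformly distributed permutation;
\item[(BF)] \emph{back and forth:} $m=2n$ and $\omega$ is a fixed permutation followed by its reverse.
\end{itemize}
Thus $N$ sweeps amount to $K=mN/n$ passes over the operators. We are interested in the residual $\E\norm{F(z_N)}^2$ of the last iterate.

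Table~\ref{tab:rates} lists the bounds that we obtain with suitable constant step sizes. Section~\ref{sec:examples} gives lower bounds of the same form, with $\sigma$ in place of $\Gamma:=\sigma+LR$, for all constant step sizes $\beta \le \alpha \le 1/L$ and large $K$. Hence the exponents of $n$ and $K$ are optimal, and so is the dependence on $L$, $R$, and $\sigma$ when $\sigma \ge LR$. In particular, reshuffling improves the exponent of $K$, and the back and forth order gains a further factor $n^{1/3}$. We also give one sequence of vanishing step sizes, depending only on $L$ and $n$, for which the residual of (IG) and (RR) tends to zero on every problem.

\begin{table}[t]
\centering
\caption{Upper bounds for $\E\norm{F(z_N)}^2$ after $K$ passes, up to absolute constants and logarithmic factors.}
\label{tab:rates}
\begin{tabular}{llll}
\hline\hline
Order & Bound & Further conditions & Theorem \\
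\hline
(WR) & $(L^2R^2\Gamma^4)^{1/3}(nK)^{-1/3}$ & none & \ref{thm:rates} \\
(IG) & $LR\Gamma\, K^{-1/2}$ & none & \ref{thm:rates} \\
(RR) & $LR\Gamma\, n^{-1/6}K^{-1/2}$ & $K \ge n$ & \ref{thm:rates} \\
(BF) & $LR\Gamma\, (nK)^{-1/2}$ & Lipschitz Jacobians, large $K$ & \ref{thm:bf} \\
\hline\hline
\end{tabular}
\end{table}

The difficulty is that a monotone operator can be a pure rotation. One step then damps the error only by an amount of order $\alpha\beta$, and the bias of the step has the same order. Estimating the distance to $z^*$ in the usual way leaves a term of order $\sigma^2$ in the residual, however small the steps are. We compare the iterates instead with a moving reference trajectory that has the same bias. Its speed is small, but it may travel far from $z^*$, where Assumption~\ref{assu:main} gives no useful bound for the individual operators. The central estimate, Lemma~\ref{lma:log}, shows that they nevertheless grow at most logarithmically along this trajectory.

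We consider only unconstrained problems, and we leave open the exact logarithmic factors and the best rate for time-varying step sizes. The lower bounds concern the method \eqref{eq:seg} and are not oracle bounds. Methods that store auxiliary points and evaluate the full sum can be faster; see \cite{Zhou}.

The extragradient method is due to Korpelevich \cite{Korpelevich}, and its deterministic last iterate rate for monotone Lipschitz operators is established in \cite{GLG}. Under sampling with replacement, Mishchenko \emph{et al.} \cite{MishSEG} bound a gap function at the averaged iterate, and Gorbunov \emph{et al.} \cite{GBGL} bound the residual using large batches. Taking $\beta$ much smaller than $\alpha$ was proposed in \cite{Hsieh} for a variant with two independent samples per step; see \cite{YL} for a comparison of the variants. Under reshuffling, strongly monotone problems are treated in \cite{Das,EVL}, and affine problems in \cite{EVL} with constants depending on the smallest nonzero eigenvalue. A bound for a weighted average of the residuals for monotone $F$ is also stated in \cite{EVL}. However, Chae, Yun, and Kim \cite{CYK} questioned its proof and found a monotone sum of non-monotone operators on which the method diverges. They proposed a modified method with an anchoring step, whose best iterate has squared residual $\tilde O(K^{-1/3})$. That result requires Lipschitz Jacobians and a global variance condition, but only monotonicity of the sum. It is the best rate in $K$ listed for monotone problems in the survey \cite{Survey}, where Open problem~7 asks whether the reshuffled method converges, and at what rate, when every $F_i$ is monotone. Theorems~\ref{thm:rates}, \ref{thm:vanishing}, and \ref{thm:lower} answer this question for the last iterate. The last iterate results for shuffling in convex minimization \cite{CD,LZ} rely on function values, which are not available here.

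\section{Background and preliminary results}

\subsection{Explicit and implicit sweeps}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $h:=m\beta$ for the length of a sweep and
\[
M(z):=\Big(\frac1n\sum_{i=1}^n\norm{F_i(z)}^2\Big)^{1/2}.
\]
The function $M$ is $L$-Lipschitz, $\norm{F(z)} \le M(z)$, and $M(z^*) \le \sigma$. For vectors $g=(g_0,\dots,g_{m-1})$ depending on $\omega$, we use the Hilbert norm
\[
\tn{g}:=\Big(\E\,\frac1m\sum_{t=0}^{m-1}\norm{g_t}^2\Big)^{1/2} \ge \Big\| \E\,\frac1m\sum_{t=0}^{m-1} g_t \Big\|.
\]
For all four orders, the family $F_\bullet(z):=(F_{i_t}(z))_t$ satisfies $\tn{F_\bullet(z)}=M(z)$ and $\E\frac1m\sum_tF_{i_t}(z)=F(z)$.

Assumption~\ref{assu:main} is in force throughout. In all the lemmas we also assume the following.

\begin{assu} \label{assu:steps}
The step sizes satisfy $0<\beta \le \alpha \le 1/(8L)$ and $h \le 1/(8L)$. In addition, $\alpha \ge h$ for \textup{(IG)}, $\alpha \ge h/\sqrt n$ for \textup{(RR)}, and $\alpha \ge h^2L$ for \textup{(BF)}.
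\end{assu}

The reference trajectory is built from the Yosida approximations $Y_i:=F_i \circ (I+\alpha F_i)^{-1}$. The inverse exists since $\alpha L<1$, and it is nonexpansive by monotonicity. Hence $Y_i$ is $L$-Lipschitz and $Y_i(y)=F_i(y-\alpha Y_i(y))$. This identity and the monotonicity of $F_i$ give
\begin{equation} \label{eq:yosida}
\ip{Y_i(y)-Y_i(y'),y-y'} \ge \alpha\norm{Y_i(y)-Y_i(y')}^2, \qquad \norm{Y_i(y)} \le \norm{F_i(y)}.
\end{equation}
The \emph{implicit sweep} maps $y$ to $T_\omega y:=v_m$, where
\begin{equation} \label{eq:implicit}
v_0=y, \qquad v_{t+1}=v_t-\beta p_t, \qquad p_t:=Y_{i_t}(v_t).
\end{equation}
For $\beta=\alpha$ this is a product of resolvents, as in Passty's method \cite{Passty}. We use it only in the analysis. Define
\[
Ty:=\E\, T_\omega y, \qquad U(y):=(p_t)_t, \qquad r(y):=\frac{y-Ty}{h}, \qquad \tilde r(z):=\frac{z-\E\, S_\omega z}{h}.
\]

We shall also need Hoeffding's formula \cite{Hoeffding} for sums along a uniformly distributed permutation. If $t \le n$ and the vectors $b_{i,s}$ satisfy $\sum_i b_{i,s}=0$ for each $s<t$, then
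\begin{equation} \label{eq:perm}
\E\Big\|\sum_{s<t}b_{i_s,s}\Big\|^2=\frac1{n-1}\sum_{i=1}^n\sum_{s<t}\norm{b_{i,s}}^2-\frac1{n(n-1)}\sum_{i=1}^n\Big\|\sum_{s<t}b_{i,s}\Big\|^2.
\end{equation}
It follows by expanding the square, because for $s \ne s'$ we have $\E\ip{b_{i_s,s},b_{i_{s'},s'}}=-\frac{1}{n(n-1)}\sum_i\ip{b_{i,s},b_{i,s'}}$.

\subsection{Preliminary results}

Our aim here is to bound $M$ along the trajectory of $T$ that starts from $z^*$. We begin by checking that the operator values change little within one sweep.

\begin{lma} \label{lma:size}
Let $x_{t+1}=x_t-\beta g_t$ be either the sweep \eqref{eq:seg} or the sweep \eqref{eq:implicit} started from $z$, and let $f_t:=F_{i_t}(x_t)$. Then
\begin{gather*}
\tfrac12M(z) \le \tn{g} \le 2M(z), \qquad \tn{g-f} \le 2\alpha LM(z), \\
\tn{g-F_\bullet(z)} \le 2(\alpha+h)LM(z).
\end{gather*}
\end{lma}

\begin{proof}
In both cases $g_t$ is a value of $F_{i_t}$ at a point within distance $\alpha\norm{f_t}$ of $x_t$. Moreover, $\norm{x_t-z} \le h(\frac1m\sum_s\norm{g_s}^2)^{1/2}$. Therefore
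\[
\tn{g-f} \le \alpha L\tn{f} \le \tfrac18\tn{f}, \qquad \tn{f-F_\bullet(z)} \le hL\tn{g} \le \tfrac18\tn{g}.
\]
It follows that $\tn{g} \le \frac98(M(z)+\frac18\tn{g})$, so that $\tn{g} \le 2M(z)$ and $\tn{f} \le 2M(z)$. It also follows that $M(z) \le \tn{f}+\frac18\tn{g} \le (\frac87+\frac18)\tn{g}$. The other two claims now follow from the display.
\end{proof}

Next we show that $T$ is nonexpansive and that it can increase the squared distance to $z^*$ only slowly. Shifting the solution by the partial sums $e_t$ in the proof is an idea from \cite{MishRR}.

\begin{lma} \label{lma:T}
For all $y,y' \in \Hs$,
\begin{align}
\norm{Ty-Ty'}^2 &\le \norm{y-y'}^2-\alpha h\tn{U(y)-U(y')}^2, \label{eq:firm} \\
\norm{Ty-z^*}^2 &\le \norm{y-z^*}^2+6\alpha h\sigma^2. \label{eq:growth}
\end{align}
In particular, $\norm{r(Ty)} \le \norm{r(y)}$.
\end{lma}

\begin{proof}
Run \eqref{eq:implicit} from $y$ and $y'$ with the same $\omega$. By \eqref{eq:yosida}, step $t$ reduces the squared distance by at least $\beta(2\alpha-\beta)\norm{p_t-p_t'}^2 \ge \alpha\beta\norm{p_t-p_t'}^2$. Summation and Jensen's inequality give \eqref{eq:firm}. The last claim follows by taking $y'=Ty$.

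For \eqref{eq:growth}, put
\[
a_t:=F_{i_t}(z^*), \qquad e_t:=\beta\sum_{s<t}a_s, \qquad q_t:=p_t-a_t, \qquad d_t:=v_t-z^*+e_t.
\]
Then $d_{t+1}=d_t-\beta q_t$. Monotonicity of $F_{i_t}$ at the points $v_t-\alpha p_t$ and $z^*$ reads $\ip{q_t,d_t} \ge \alpha\norm{q_t}^2+\ip{q_t,\alpha a_t+e_t}$, and so
\[
\norm{d_{t+1}}^2 \le \norm{d_t}^2-\alpha\beta\norm{q_t}^2-2\beta\ip{q_t,\alpha a_t+e_t}.
\]
Since $\E\, e_m=hF(z^*)=0$, we have $Ty-z^*=\E\, d_m$. Hence
\begin{equation} \label{eq:growth2}
\norm{Ty-z^*}^2 \le \norm{y-z^*}^2-\alpha h\tn{q}^2+2\alpha h\sigma\tn{q}+2h|W|,
\end{equation}
where $W:=\E\frac1m\sum_{t<m}\ip{q_t,e_t}$. We claim that $|W| \le \alpha\sigma(\tn{q}+\sigma)$.

For (WR) we have $W=0$ because $e_0=0$. For (IG) we have $\norm{e_t} \le h\sigma \le \alpha\sigma$. For (RR) and $t \le n-1$, formula \eqref{eq:perm} gives $\E\norm{e_t}^2 \le n\beta^2\sigma^2 \le \alpha^2\sigma^2$. In these two cases the claim follows from the Cauchy--Schwarz inequality.

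For (BF), we pair the step $t$ with its mirror image $t':=m-1-t$. As $i_{t'}=i_t$ and $e_m=0$, we have $e_{t'}=-e_t-\beta a_t$, whence
\[
W=\frac1{2m}\sum_{t<m}\big(\ip{q_t-q_{t'},e_t}-\beta\ip{q_{t'},a_t}\big).
\]
Here $\norm{e_t} \le h\sigma$ and
\[
\norm{q_t-q_{t'}}=\norm{Y_{i_t}(v_t)-Y_{i_t}(v_{t'})} \le hL\tn{p} \le hL(\tn{q}+\sigma).
\]
Thus $|W| \le \frac12h^2L\sigma(\tn{q}+\sigma)+\frac12\beta\sigma\tn{q}$, which proves the claim.

The last three terms of \eqref{eq:growth2} therefore add up to at most $\alpha h(-\tn{q}^2+4\sigma\tn{q}+2\sigma^2) \le 6\alpha h\sigma^2$.
\end{proof}

Combined with the Lipschitz continuity of $M$, inequality \eqref{eq:growth} only gives $M(T^kz^*)=O(\sqrt k)$. A much better bound is obtained by comparing the trajectory with all of its time shifts.

\begin{lma} \label{lma:log}
The trajectory $y_k:=T^kz^*$ satisfies $M(y_k) \le C\sigma\log(k+2)$ for all $k \ge 0$.
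\end{lma}

\begin{proof}
Write $U_k:=U(y_k)$ and fix a shift $d \ge 0$. Apply \eqref{eq:firm} to the pairs $(y_{k+d},y_k)$ and sum over $k$. Together with \eqref{eq:growth}, this gives
\[
\sum_{k=0}^\infty\tn{U_{k+d}-U_k}^2 \le \frac{\norm{y_d-z^*}^2}{\alpha h} \le 6\sigma^2d.
\]
By Jensen's inequality, the local averages $A_j(k):=\frac1j\sum_{l=0}^{j-1}U_{k+l}$ then satisfy
\begin{equation} \label{eq:avg}
\tn{A_j(k+d)-A_j(k)} \le \sigma\sqrt{6d/j}.
\end{equation}
The rest is the usual dyadic argument for functions of bounded mean oscillation. Since $A_{2j}(k)-A_j(k)=\frac12(A_j(k+j)-A_j(k))$, doubling the window changes the average by at most $\sqrt6\,\sigma/2$. Let $J:=\lceil\log_2(k+1)\rceil$. We pass from $U_k=A_1(k)$ to $A_{2^J}(k)$ by $J$ doublings, then to $A_{2^J}(0)$ by \eqref{eq:avg}, and finally to $U_0=A_1(0)$ by $J$ halvings. The result is $\tn{U_k-U_0} \le \sqrt6(J+1)\sigma$. By Lemma~\ref{lma:size}, $\tn{U_0} \le 2\sigma$ and $M(y_k) \le 2\tn{U_k}$.
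\end{proof}

\section{Convergence of the last iterate}

The error made in one sweep will be measured by the number $\varepsilon>0$ defined by
\[
\varepsilon^2:=\alpha^2L^2+\nu, \qquad
\nu:=\begin{cases}
\beta/\alpha & \text{for (WR)}, \\
h^3L^2/(n\alpha) & \text{for (RR)}, \\
0 & \text{for (IG) and (BF)}.
\end{cases}
\]
The term $\nu$ accounts for the randomness of the order, as the next lemma shows.

\begin{lma} \label{lma:noise}
For all four orders, $\E\norm{S_\omega z-\E\, S_\omega z}^2 \le C\alpha h\nu M(z)^2$. For \textup{(WR)}, \textup{(IG)}, and \textup{(RR)},
\begin{equation} \label{eq:bias}
\norm{\tilde r(z)-F(z)} \le \tfrac12\norm{F(z)}+C\alpha LM(z).
\end{equation}
\end{lma}

\begin{proof}
The variance is zero for (IG) and (BF), and at most $\beta^2\tn{g}^2 \le 4\beta^2M(z)^2$ for (WR). For (WR) and (IG) we have $h \le \alpha$, so \eqref{eq:bias} follows from the last estimate of Lemma~\ref{lma:size}. The computation for (RR) is in Appendix~\ref{app:rr}.
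\end{proof}

We now compare an extragradient sweep with the map $T$. It is essential that the error term below contains no factor $\norm{z-y}$.

\begin{lma} \label{lma:key}
There is an absolute constant $C_0$ such that for all $z,y \in \Hs$,
\begin{equation} \label{eq:key}
\E\norm{S_\omega z-Ty}^2 \le \norm{z-y}^2-\frac{\alpha h}4\norm{r(z)-r(y)}^2+C_0\alpha h\varepsilon^2M(z)^2.
\end{equation}
Moreover, $\norm{\tilde r(z)-r(z)} \le 4\alpha LM(z)$.
\end{lma}

\begin{proof}
Run \eqref{eq:seg} from $z$ and \eqref{eq:implicit} from $y$ with the same $\omega$. Let $f_t$ and $g_t$ be the vectors of Lemma~\ref{lma:size} for the first sweep, and let $d_t:=x_t-v_t$. Monotonicity of $F_{i_t}$ at the points $x_t-\alpha f_t$ and $v_t-\alpha p_t$ gives
\[
\ip{g_t-p_t,d_t} \ge \alpha\ip{g_t-p_t,f_t-p_t} \ge \tfrac34\alpha\norm{g_t-p_t}^2-\alpha\norm{g_t-f_t}^2.
\]
As $d_{t+1}=d_t-\beta(g_t-p_t)$ and $\beta \le \alpha$, we get
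\[
\norm{d_{t+1}}^2 \le \norm{d_t}^2-\tfrac12\alpha\beta\norm{g_t-p_t}^2+2\alpha\beta\norm{g_t-f_t}^2.
\]
Sum over $t$, take expectations, and use Lemma~\ref{lma:size} and the bound $\tn{g-p} \ge \norm{\tilde r(z)-r(y)}$. This yields
\[
\E\norm{S_\omega z-T_\omega y}^2 \le \norm{z-y}^2-\frac{\alpha h}2\norm{\tilde r(z)-r(y)}^2+8\alpha^3hL^2M(z)^2.
\]
The choice $y=z$ proves the second claim. Consequently
\[
\norm{\tilde r(z)-r(y)}^2 \ge \tfrac12\norm{r(z)-r(y)}^2-16\alpha^2L^2M(z)^2.
\]
Finally,
\[
\E\norm{S_\omega z-Ty}^2=\norm{\E(S_\omega z-T_\omega y)}^2+\E\norm{S_\omega z-\E\, S_\omega z}^2,
\]
and \eqref{eq:key} follows from Jensen's inequality and Lemma~\ref{lma:noise}.
\end{proof}

\subsection{Constant step sizes}

Fix the number of sweeps $N \ge 1$ and set
\[
\ell:=\log(N+2), \qquad B:=LR+\sigma\ell, \qquad c_0:=1/(4C_0).
\]
In the second part of the next proof, the iterates are compared with a noiseless trajectory restarted from an earlier iterate. This technique is used for stochastic fixed point iterations in \cite{CCP,TCS}, and working with shorter and shorter final windows goes back to \cite{SZ,JNN}. Here we have no fixed point of $T$ at our disposal, and the trajectory of Lemma~\ref{lma:log} takes its place.

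\begin{lma} \label{lma:last}
Assume that $\alpha hN\varepsilon^2L^2 \le c_0$. Then, for all four orders,
\begin{equation} \label{eq:stab}
\max_{k \le N}\E\, M(z_k)^2 \le CB^2, \qquad \E\norm{z_N-z^*}^2 \le C\big(B^2/L^2+\alpha hN\sigma^2\big),
\end{equation}
and
\begin{equation} \label{eq:last}
\big(\E\norm{r(z_N)}^2\big)^{1/2} \le \min\Big\{\norm{r(z^*)}+\frac{2R}{\sqrt{\alpha hN}},\ \norm{r(z_0)}\Big\}+C\varepsilon\ell B.
\end{equation}
\end{lma}

\begin{proof}
{\bf Part 1:} Let $y_k=T^kz^*$ and $D:=\max_{k \le N}\E\norm{z_k-y_k}^2$. This is finite, as each $z_k$ takes finitely many values. By Lemma~\ref{lma:log},
\[
\E\, M(z_k)^2 \le 2L^2D+C\sigma^2\ell^2 \qquad (k \le N).
\]
Applying \eqref{eq:key} to the pairs $(z_k,y_k)$ and summing, we obtain
\[
D \le R^2+C_0\alpha hN\varepsilon^2\big(2L^2D+C\sigma^2\ell^2\big) \le R^2+\tfrac12D+C\sigma^2\ell^2/L^2.
\]
So $L^2D \le CB^2$. This gives \eqref{eq:stab}, since $\norm{y_N-z^*}^2 \le 6\alpha hN\sigma^2$ by \eqref{eq:growth}.

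{\bf Part 2:} Put $\rho_k:=(\E\norm{r(z_k)}^2)^{1/2}$ and $\eta^2:=4C_0\varepsilon^2\max_{k \le N}\E\, M(z_k)^2$, so that $\eta \le C\varepsilon B$. Let $0 \le j \le N$, and let $y$ be a point that depends only on $\omega_0,\dots,\omega_{j-1}$. For $j \le k \le N$ define
\[
\Delta_k:=\big(\E\norm{r(z_k)-r(T^{k-j}y)}^2\big)^{1/2}.
\]
The list $\omega_k$ is independent of the pair $(z_k,T^{k-j}y)$, so \eqref{eq:key} applies to this pair conditionally. Summation over $k=j,\dots,N$ gives
\begin{equation} \label{eq:window}
\sum_{k=j}^N\Delta_k^2 \le \frac{4\,\E\norm{z_j-y}^2}{\alpha h}+(N-j+1)\eta^2.
\end{equation}
Since $\norm{r(T^{k-j}y)} \le \norm{r(y)}$ by Lemma~\ref{lma:T}, we also have
\begin{equation} \label{eq:mink}
\rho_k \le \big(\E\norm{r(y)}^2\big)^{1/2}+\Delta_k.
\end{equation}
First take $j=0$ and $y=z^*$. Choosing the smallest term in \eqref{eq:window}, we find that
\begin{equation} \label{eq:best}
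\min_{k \le N}\rho_k \le \norm{r(z^*)}+\frac{2R}{\sqrt{\alpha hN}}+\eta.
\end{equation}
Next take any $j<N$ and $y=z_j$. At least half of the indices $k$ in \eqref{eq:window} satisfy $N-k \le (N-j)/2$, so one of them has $\Delta_k^2 \le 2\eta^2$. For this index, \eqref{eq:mink} gives $\rho_k \le \rho_j+\sqrt2\,\eta$. Thus the distance to $N$ can be halved at the cost $\sqrt2\,\eta$. After at most $1+\log_2N$ repetitions we arrive at $N$, and therefore
\[
\rho_N \le \min_{j \le N}\rho_j+\sqrt2\,(1+\log_2N)\eta.
\]
Bounding the minimum by \eqref{eq:best} or by $\rho_0$ proves \eqref{eq:last}.
\end{proof}

It remains to pass from $r$ to $F$.

\begin{thm} \label{thm:main}
Consider \textup{(WR)}, \textup{(IG)}, or \textup{(RR)} under Assumptions~\ref{assu:main} and \ref{assu:steps}. If $\alpha hN\varepsilon^2L^2 \le c_0$, then
\[
\big(\E\norm{F(z_N)}^2\big)^{1/2} \le C\min\Big\{\frac{R}{\sqrt{\alpha hN}},\ \norm{F(z_0)}\Big\}+C\varepsilon\ell\,(LR+\sigma\ell).
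\]
\end{thm}

\begin{proof}
By \eqref{eq:bias} and Lemma~\ref{lma:key}, $\norm{r(z)-F(z)} \le \frac12\norm{F(z)}+C\varepsilon M(z)$ for every $z$. In particular,
\begin{gather*}
\norm{F(z_N)} \le 2\norm{r(z_N)}+C\varepsilon M(z_N), \\
\norm{r(z^*)} \le C\varepsilon\sigma, \qquad \norm{r(z_0)} \le \tfrac32\norm{F(z_0)}+C\varepsilon B.
\end{gather*}
Now apply Lemma~\ref{lma:last}.
\end{proof}

The rates are obtained by balancing the two terms. Let $R>0$, recall that $\Gamma=\sigma+LR$, and set
\begin{equation} \label{eq:delta}
c_1:=\min\{c_0/2,\,8^{-8}\}, \qquad \delta:=\frac{c_1L^2R^2}{\Gamma^2\ell^4N} \le \frac{c_1}{N}.
\end{equation}

\begin{thm} \label{thm:rates}
Under Assumption~\ref{assu:main}, the following bounds hold.
\begin{itemize}
\item[(i)] For \textup{(RR)} with $K \ge n$, $\alpha L=n^{-1/12}\delta^{1/4}$, and $\beta=n^{-2/3}\alpha$,
\[
\E\norm{F(z_N)}^2 \le C\ell^2\,\frac{LR\Gamma}{n^{1/6}K^{1/2}}.
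\]
\item[(ii)] For \textup{(IG)} with any permutation, $\alpha L=\delta^{1/4}$, and $\beta=\alpha/n$,
\[
\norm{F(z_N)}^2 \le C\ell^2\,\frac{LR\Gamma}{K^{1/2}}.
\]
\item[(iii)] For \textup{(WR)} with $\alpha L=\delta^{1/6}$ and $\beta L=\delta^{1/2}$,
\[
\E\norm{F(z_N)}^2 \le C\ell^{8/3}\Big(\frac{L^2R^2\Gamma^4}{nK}\Big)^{1/3}.
\]
\end{itemize}
\end{thm}

\begin{proof}
In the three cases, $hL$ equals $(n\delta)^{1/4}$, $\delta^{1/4}$, and $\delta^{1/2}$, respectively. In case (i) we have $n\delta \le c_1$ because $N=K \ge n$. Hence Assumption~\ref{assu:steps} holds in each case. The corresponding values of $\varepsilon^2$ are $2n^{-1/6}\delta^{1/2}$, $\delta^{1/2}$, and $2\delta^{1/3}$, so that always $\delta \le \alpha h\varepsilon^2L^2 \le 2\delta$. The upper bound shows that Theorem~\ref{thm:main} applies, and the lower bound gives
\begin{equation} \label{eq:balance}
\frac{R^2}{\alpha hN} \le \frac{\varepsilon^2L^2R^2}{\delta N}=\frac{\varepsilon^2\Gamma^2\ell^4}{c_1}.
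\end{equation}
As $B \le \Gamma\ell$, we conclude that $\E\norm{F(z_N)}^2 \le C\varepsilon^2\Gamma^2\ell^4$. Inserting the values of $\varepsilon^2$ gives the three bounds.
\end{proof}

\begin{rmk}
It is not necessary to know $R$ and $\sigma$. With $\delta=c_1/(\ell^4N)$, the same proof gives the same bounds with $LR$ replaced by $\Gamma$. Note also that \textup{(ii)} covers a permutation that is drawn once and then reused.
\end{rmk}

\subsection{Vanishing step sizes}

The step sizes in Theorem~\ref{thm:rates} depend on the horizon $N$. Convergence along a single run is obtained by decreasing them in stages. Let $\gamma_0:=c_1^{1/4}$ and $\gamma_{j+1}:=\gamma_j^2$. Stage $j=0,1,\dots$ consists of $N_j:=\lfloor c_1\gamma_j^{-4}\rfloor$ sweeps with $\alpha=\gamma_j/L$ and $\beta=\alpha/n$, and it starts where the previous stage ended.

\begin{thm} \label{thm:vanishing}
With these step sizes, \textup{(IG)} and \textup{(RR)} satisfy $\E\norm{F(z_k)}^2 \to 0$ as $k \to \infty$ for every problem satisfying Assumption~\ref{assu:main}.
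\end{thm}

\begin{proof}
In stage $j$ we have $\alpha L=hL=\gamma_j$ and $\varepsilon^2 \le 2\gamma_j^2$. So Lemma~\ref{lma:last} and Theorem~\ref{thm:main} apply for every $N \le N_j$, conditionally on the starting point $w_j$ of the stage. Put
\[
R_j^2:=\E\norm{w_j-z^*}^2, \qquad \varphi_j^2:=\E\norm{F(w_j)}^2, \qquad \ell_j:=\log(N_j+2),
\]
and note that $\ell_j \le C\log(1/\gamma_j)$. By \eqref{eq:stab}, $LR_{j+1} \le C(LR_j+\sigma/\gamma_j)$. The numbers $u_j:=\gamma_j^{1/2}LR_j$ therefore satisfy $u_{j+1} \le C(\gamma_j^{1/2}u_j+\sigma)$, and they are bounded because $\gamma_j \to 0$. It follows that
\[
\theta_j:=\gamma_j\ell_j(LR_j+\sigma\ell_j) \to 0.
\]
Since $N_j \ge c_1\gamma_j^{-4}/2$, we have $R_j/\sqrt{\alpha hN_j} \le C\gamma_jLR_j$. The first term of the minimum in Theorem~\ref{thm:main} thus gives $\varphi_{j+1} \le C\theta_j$. The second term gives $(\E\norm{F(z_k)}^2)^{1/2} \le C(\varphi_j+\theta_j)$ for all iterates $z_k$ of stage $j$, and this bound tends to zero.
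\end{proof}

\section{Back and forth sweeps}

For (RR) and (IG), the update step $\beta$ was taken much smaller than $\alpha$ in order to suppress the error caused by the order of the operators. The leading part of this error cancels when every forward pass is followed by a backward pass. The cancellation is familiar from Strang splitting \cite{Strang}. It was brought to shuffling methods, under the name flip-flop, in \cite{Rajput}, and it was applied to the extragradient method in \cite{CYK}. As in the latter paper, we need one more derivative.

\begin{assu} \label{assu:smooth}
Each $F_i$ is Fr\'echet differentiable, and its derivative $DF_i$ is $\Lambda$-Lipschitz in the operator norm.
\end{assu}

\begin{lma} \label{lma:bf}
For \textup{(BF)} under Assumption~\ref{assu:smooth},
\[
\norm{r(z)-F(z)} \le \tfrac12\norm{F(z)}+C\alpha LM(z)+2\Lambda h^2M(z)^2.
\]
\end{lma}

\begin{proof}
By Lemma~\ref{lma:key}, it suffices to prove the bound for $\tilde r(z)=\frac1m\sum_tg_t$. Write $M=M(z)$, $b_t=F_{i_t}(z)$, and $A_t=DF_{i_t}(z)$, so that $\norm{A_t} \le L$. By Lemma~\ref{lma:size},
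\[
\norm{x_t-z} \le 2hM, \qquad \Big\|x_t-z+\beta\sum_{s<t}b_s\Big\| \le 2h(\alpha+h)LM \le 3\alpha M,
\]
where we used $hL \le 1/8$ and $h^2L \le \alpha$. Replacing $g_t$ by $f_t$ and expanding $f_t=F_{i_t}(x_t)$ around $z$, we get
\[
\Big\|\tilde r(z)-F(z)+\frac\beta m\sum_{t<m}A_t\sum_{s<t}b_s\Big\| \le 5\alpha LM+2\Lambda h^2M^2.
\]
The sequences $A_t$ and $b_t$ are invariant under $t \mapsto m-1-t$. Hence
\[
\sum_{t<m}A_t\sum_{s<t}b_s=\sum_{t<m}A_t\sum_{s>t}b_s=\frac12\sum_{t<m}A_t\big(mF(z)-b_t\big).
\]
After multiplication by $\beta/m$, this has norm at most $\frac12hL\norm{F(z)}+\frac12\beta LM$, and the claim follows.
\end{proof}

\begin{thm} \label{thm:bf}
Make Assumptions~\ref{assu:main} and \ref{assu:smooth}. Let $\chi:=1+\Lambda\Gamma/L^2$ and $K=2N \ge \sqrt\chi$. With $\delta$ from \eqref{eq:delta}, choose
\[
\alpha L=\max\Big\{\Big(\frac{\delta}{2n}\Big)^{1/4},\ (\chi\delta^2)^{1/7}\Big\}, \qquad \beta L=\frac{\delta}{2n(\alpha L)^3}.
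\]
Then \textup{(BF)} with any permutation satisfies
\[
\norm{F(z_N)}^2 \le C\ell^2LR\Gamma\Big(\frac1{(nK)^{1/2}}+\frac{\chi^{2/7}}{K^{4/7}}\Big).
\]
For $K \ge n^7\chi^4$, the first term is the larger one and $\beta=\alpha$.
\end{thm}

\begin{proof}
We have $\varepsilon=\alpha L$ and $\alpha h\varepsilon^2L^2=\delta$. The two terms of the maximum ensure that $\beta \le \alpha$ and $\chi h^2L \le \alpha$, respectively. Since $\delta \le c_1$ and $\chi\delta^2 \le 4c_1^2$, we have $\alpha L \le 1/64$, and then $hL \le \sqrt{\alpha L} \le 1/8$. So Assumption~\ref{assu:steps} holds and Lemma~\ref{lma:last} applies.

The iterates are deterministic, and thus $M(z_N) \le C\Gamma\ell$. Moreover, $\Lambda h^2\Gamma \le \chi h^2L^2 \le \varepsilon$. Lemma~\ref{lma:bf} now gives
\[
\norm{r(z^*)} \le C\varepsilon\sigma, \qquad \norm{F(z_N)} \le 2\norm{r(z_N)}+C\varepsilon\Gamma\ell^2.
\]
By \eqref{eq:last} and \eqref{eq:balance}, $\norm{F(z_N)}^2 \le C\varepsilon^2\Gamma^2\ell^4$. The stated bound follows because
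\[
\varepsilon^2 \le \delta^{1/2}\big(n^{-1/2}+\chi^{2/7}\delta^{1/14}\big) \qquad \text{and} \qquad \delta \le 1/K.
\]
Finally, $\beta=\alpha$ whenever $\delta \le (2n)^{-7}\chi^{-4}$, and this holds for $K \ge n^7\chi^4$.
\end{proof}

\section{Examples} \label{sec:examples}

Three affine examples show that the rates cannot be improved by another choice of constant step sizes. They isolate the weak damping of rotations, the bias of the extrapolation, and the sampling noise. Splitting the operators into two halves with opposite offsets, as in the last two examples, follows the lower bounds for minimization in \cite{SS}.

In this section $n$ is even, $L,R,\sigma>0$, and the step sizes are arbitrary subject to $0<\beta \le \alpha \le 1/L$. Let $\tau:=nK=mN$ be the total number of steps. For a given order, let $\mathcal E$ be the supremum of $\E\norm{F(z_N)}^2$ over all affine problems of dimension at most two that satisfy Assumption~\ref{assu:main}. We identify $\mathbb R^2$ with $\mathbb C$.

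\subsection{A slow rotation}

Let $F_i(z)=\ii\kappa z$ for all $i$, and let $z_0=R$. Every step multiplies $z$ by
\begin{equation} \label{eq:q}
q:=1-\alpha\beta\kappa^2-\ii\beta\kappa.
\end{equation}
Choose $\kappa^2=\min\{L^2,1/(2\alpha\beta\tau)\}$. Then $|q|^\tau \ge (1-\frac1{2\tau})^\tau \ge \frac12$, and so $\mathcal E \ge \kappa^2R^2/4$. If $\alpha\beta L^2\tau<1$, this gives $\mathcal E \ge L^2R^2/8$. In the remaining case
\begin{equation} \label{eq:long}
\alpha\beta L^2\tau \ge 1,
\end{equation}
which we assume in the next two examples, it gives
\begin{equation} \label{eq:X}
\mathcal E \ge cX, \qquad X:=\frac{R^2}{\alpha\beta\tau}.
\end{equation}

\subsection{The bias of the extrapolation}

Let $\Hs=\mathbb R$, $z_0=z^*=0$, and $\kappa=L/2$. Half of the operators are $\kappa z+\sigma$, and the other half are the constant $-\sigma$. In the variable $u=\kappa z+\sigma$ we have $F(z)=(u-\sigma)/2$, and the initial value is $u=\sigma$. The two kinds of steps are
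\[
u \mapsto \lambda u \quad \text{and} \quad u \mapsto u+\beta\kappa\sigma, \qquad \text{where } \lambda:=1-\theta, \quad \theta:=\beta\kappa(1-\alpha\kappa).
\]
We call them contractions and translations. Note that $\beta L/4 \le \theta \le 1/2$.

A sweep acts on $\E u$ as an affine map. Its slope is $1-\theta/2$ for (WR) and $\lambda^d$, with $d:=m/2$, for the other orders. The slope for $N$ sweeps is thus at most $e^{-\theta\tau/2}$, which is at most $e^{-1/8}$ by \eqref{eq:long}. If the fixed point $u_\infty$ of the map exceeds $\sigma$, it follows that
\[
\mathcal E \ge \big(\E\, F(z_N)\big)^2 \ge c(u_\infty-\sigma)^2.
\]
For (WR), $u_\infty=\sigma/(1-\alpha\kappa) \ge \sigma(1+\alpha\kappa)$. For the other orders,
\[
u_\infty=\frac{\sigma}{1-\alpha\kappa}\cdot\frac{d\,w}{Q_d}, \qquad Q_d:=1+\lambda+\dots+\lambda^{d-1}.
\]
Here $w$ is the expected mean of $\lambda^j$ over the $d$ translations of a sweep, where $j$ counts the contractions that follow the translation in that sweep. Summing the inequalities $\lambda^j+\lambda^{d-j} \le 1+\lambda^d$ over $j=0,\dots,d$ gives
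\begin{equation} \label{eq:convex}
2Q_{d+1} \le (d+1)(1+\lambda^d).
\end{equation}

For (RR), $j$ is uniformly distributed on $\{0,\dots,d\}$, so $w=Q_{d+1}/(d+1)$. For (BF), we place the constant operators first in the permutation, so that $w=(1+\lambda^d)/2 \ge Q_{d+1}/(d+1)$. In both cases \eqref{eq:convex} yields
\[
(1+\lambda)Q_d=2Q_{d+1}-1-\lambda^d \le \frac{2d\,Q_{d+1}}{d+1} \le 2dw.
\]
Hence $u_\infty \ge \sigma(1-\theta/2)/(1-\alpha\kappa) \ge \sigma(1+\alpha\kappa-\beta\kappa/2) \ge \sigma(1+\alpha\kappa/2)$.

For (IG), we place the constant operators last, so that $w=1$. By \eqref{eq:convex},
\[
Q_d\big(1+\tfrac12(d-1)\theta\big)=Q_{d+1}-\lambda^d+\tfrac12(d-1)(1-\lambda^d) \le d.
\]
Hence $u_\infty \ge \sigma(1+\alpha\kappa+(d-1)\beta\kappa/2) \ge \sigma(1+\alpha\kappa/2+h\kappa/4)$. Altogether, with $Y:=\alpha^2L^2\sigma^2$,
\begin{equation} \label{eq:Y}
\mathcal E \ge cY \quad \text{for all four orders}, \qquad \mathcal E \ge c\,\alpha hL^2\sigma^2 \quad \text{for (IG)}.
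\end{equation}

\subsection{The sampling noise}

Consider (WR) or (RR). Let $z_0=z^*=0$ and $F_i(z)=\ii\kappa z+a_i$, where $0<\kappa \le L/2$ and $a_i=\pm\sigma$ with equally many signs of each kind. A step maps $z$ to $qz-\beta(1-\ii\alpha\kappa)a_i$, where $q$ is given by \eqref{eq:q} and satisfies $1-2\alpha\beta\kappa^2 \le |q|^2 \le 1$. Thus $z_{k+1}=q^mz_k+\zeta_k$, where the $\zeta_k$ are independent, identically distributed, and centered. Since
\[
\sum_{k<N}|q|^{2mk} \ge \frac1m\sum_{t<\tau}|q|^{2t} \ge \frac{1-e^{-2\alpha\beta\kappa^2\tau}}{2\alpha h\kappa^2},
\]
we obtain
\begin{equation} \label{eq:var}
\mathcal E \ge \kappa^2\,\E|z_N|^2 \ge \big(1-e^{-2\alpha\beta\kappa^2\tau}\big)\frac{\E|\zeta_0|^2}{2\alpha h}.
\end{equation}
For (WR), take $\kappa=L/2$. Then $\E|\zeta_0|^2 \ge \beta^2\sigma^2$, and $2\alpha\beta\kappa^2\tau \ge 1/2$ by \eqref{eq:long}.

For (RR) with $K \ge n$, take $\kappa=\min\{L/2,1/(4h)\}$. Then $2\alpha\beta\kappa^2\tau \ge \min\{\frac12,\frac{\alpha K}{8\beta n}\} \ge \frac18$. We have $\beta\kappa \le |1-q| \le 2\beta\kappa$, and so $|1-q^j| \le 2h\kappa \le \frac12$ for $j \le n$. The powers $q^j$ therefore have real part at least $\frac12$, and for $s<t<n$,
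\[
|q^s-q^t|=|1-q|\,|q^s+\dots+q^{t-1}| \ge \tfrac12\beta\kappa(t-s).
\]
Formula \eqref{eq:perm} with $b_{i,s}=q^{n-1-s}a_i$ now gives
\[
\E|\zeta_0|^2 \ge \frac{\beta^2\sigma^2}{n-1}\sum_{0 \le s<t<n}|q^s-q^t|^2 \ge \frac{\beta^4\kappa^2\sigma^2}{4(n-1)}\cdot\frac{n^2(n^2-1)}{12} \ge \frac{\beta h^3\kappa^2\sigma^2}{48}.
\]
With $Z:=\beta\sigma^2/\alpha$, we conclude from \eqref{eq:var} that
\begin{equation} \label{eq:Z}
\mathcal E \ge cZ \quad \text{for (WR)}, \qquad \mathcal E \ge cZ\min\{1,h^2L^2\} \quad \text{for (RR)}.
\end{equation}

\subsection{Optimality of the rates}

No choice of step sizes performs well on all three examples at once.

\begin{thm} \label{thm:lower}
Let $n$ be even. For all constant step sizes $0<\beta \le \alpha \le 1/L$, we have $\mathcal E \ge c\min\{L^2R^2,\Phi\}$, where
\[
\Phi:=\begin{cases}
(L^2R^2\sigma^4)^{1/3}(nK)^{-1/3} & \text{for \textup{(WR)}}, \\
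LR\sigma\,K^{-1/2} & \text{for \textup{(IG)}}, \\
LR\sigma\,n^{-1/6}K^{-1/2} & \text{for \textup{(RR)}, if } K \ge n\max\{1,L^2R^2/\sigma^2\}, \\
LR\sigma\,(nK)^{-1/2} & \text{for \textup{(BF)}}.
\end{cases}
\]
\end{thm}

\begin{proof}
We may assume \eqref{eq:long}. Then $\mathcal E$ is bounded from below by every weighted geometric mean of the bounds in \eqref{eq:X}, \eqref{eq:Y}, and \eqref{eq:Z}. For (WR), (IG), and (BF), respectively, we use
\[
XYZ=\frac{L^2R^2\sigma^4}{nK}, \qquad X\cdot\alpha hL^2\sigma^2=\frac{(LR\sigma)^2}{K}, \qquad XY \ge \frac{(LR\sigma)^2}{nK}.
\]
For (RR) with $hL \le 1$, we use
\[
X^3Y^2\cdot Zh^2L^2=\frac{(LR\sigma)^6}{nK^3}.
\]
For (RR) with $hL>1$, we have $\mathcal E \ge c(XYZ)^{1/3}$. This is at least $c\,\Phi$ because $\sigma^2K \ge nL^2R^2$.
\end{proof}

\appendix

\section{} \label{app:rr}

\begin{proof}[Proof of Lemma~\ref{lma:noise} for \textup{(RR)}]
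Write $M=M(z)$, $G_i(x):=F_i(x-\alpha F_i(x))$, and $G:=\frac1n\sum_iG_i$. These maps are Lipschitz with constant $L':=9L/8$, and $hL' \le 1/7$. Moreover, $\norm{G_i(z)-F_i(z)} \le \alpha L\norm{F_i(z)}$, so that $\norm{G(z)-F(z)} \le \alpha LM$ and $\norm{G(z)} \le 9M/8$. We compare the sweep with the deterministic path
\[
\bar x_0=z, \qquad \bar x_{t+1}=\bar x_t-\beta G(\bar x_t).
\]

{\bf The deterministic path:} The number $P:=\max_{t \le n}\norm{\bar x_t-z}$ satisfies $P \le h(\norm{G(z)}+L'P)$. Hence $P \le \frac76h\norm{G(z)}$, which gives both $L'P \le \frac16\norm{G(z)}$ and $L'P \le 3hLM$. It follows that
\begin{equation} \label{eq:path}
\Big\|\frac{z-\bar x_n}{h}-F(z)\Big\| \le L'P+\alpha LM \le \tfrac16\norm{F(z)}+2\alpha LM.
\end{equation}
The vectors $\xi_{i,t}:=G_i(\bar x_t)-G(\bar x_t)$ satisfy $\sum_i\xi_{i,t}=0$. As centering does not increase a mean square,
\begin{gather*}
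\frac1n\sum_i\norm{\xi_{i,t}}^2 \le \big(\tfrac98M+L'P\big)^2 \le (2M)^2, \\
\frac1n\sum_i\norm{\xi_{i,t}-\xi_{i,0}}^2 \le (L'P)^2 \le (3hLM)^2.
\end{gather*}

{\bf The deviation within the sweep:} For $t \le n$,
\begin{equation} \label{eq:dev}
x_t-\bar x_t=-\beta\sum_{s<t}\xi_{i_s,s}-\beta\sum_{s<t}\big(G_{i_s}(x_s)-G_{i_s}(\bar x_s)\big).
\end{equation}
Let $\mu:=\max_{t \le n}(\E\norm{x_t-\bar x_t}^2)^{1/2}$. We bound the first sum by \eqref{eq:perm} and the second by the Lipschitz property. This gives $\mu \le \beta\sqrt{2n}\cdot2M+\mu/7$, and so $\mu \le 4hM/\sqrt n$.

{\bf The deviation at the end of the sweep:} For $t=n$ every index has been used once, so that $\sum_{s<n}\xi_{i_s,0}=0$. We may therefore replace $\xi_{i_s,s}$ by $\xi_{i_s,s}-\xi_{i_s,0}$ in \eqref{eq:dev}. Using \eqref{eq:perm} again,
\[
\big(\E\norm{x_n-\bar x_n}^2\big)^{1/2} \le \beta\sqrt{2n}\cdot3hLM+hL'\mu \le \frac{9h^2LM}{\sqrt n}.
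\]

{\bf Conclusion:} Since $\bar x_n$ is deterministic, the variance of $S_\omega z=x_n$ is at most $81h^4L^2M^2/n=81\alpha h\nu M^2$. In addition,
\[
\Big\|\tilde r(z)-\frac{z-\bar x_n}{h}\Big\| \le \frac{9hLM}{\sqrt n} \le 9\alpha LM,
\]
which together with \eqref{eq:path} proves \eqref{eq:bias}.
\end{proof}

\end{document}
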